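\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\Prob}{{\mathbb P}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Bk}{{\mathcal B}}
\newcommand{\Fk}{{\mathcal F}}
\newcommand{\Gk}{{\mathcal G}}
\newcommand{\Sk}{{\mathcal S}}
\newcommand{\Tk}{{\mathcal T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\Poi}{{\rm Poi}}

\begin{document}

\title[Universality of Random Automata]{The Universality Threshold of Random Nondeterministic Automata, and Products of Sparse Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Tabakov--Vardi automaton has $n$ states, about $rn$ random transitions for each of $k\ge 2$ letters, and about $fn$ random accepting states. It is a standard benchmark for algorithms which test whether an automaton accepts every word. We determine the limit, as $n\to\infty$, of the probability that it does, both for finite words and for infinite words with B\"uchi acceptance. We prove that (1) the limit is positive exactly when $r>1$, whatever $k$ and $f$ are; (2) for $r=1+\eps$ it equals $\exp(-\Theta(\eps^{-2}k^{\log^*(1/\eps)}))$; (3) for $r>1$ the lower spectral radius of the $k$ transition matrices converges to $r$ in probability.
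\end{abstract}

\maketitle

\section{Introduction and statement of results}

A \emph{nondeterministic automaton} over an alphabet $\Sigma$ of $k\ge 2$ letters is a directed graph on a set of states $[n]=\{1,\ldots,n\}$, whose edges (\emph{transitions}) are labeled by letters, together with a set $F\subset[n]$ of accepting states. For a word $w\in\Sigma^*$, let $\delta(q,w)$ be the set of endpoints of the directed walks from $q$ with label $w$. The state $q$ \emph{accepts} $w$ if $\delta(q,w)\cap F\ne\es$. The automaton is \emph{universal} if the initial state $1$ accepts every finite word. It is \emph{B\"uchi universal} if every infinite word labels a walk from $1$ which visits $F$ infinitely often.

We study the random automaton $\Ak_n$ of Tabakov and Vardi \cite{TV1,TV2}. Fix $r>0$ and $f\in(0,1]$. For each letter $a$, the $a$-transitions form a uniformly chosen subset of $[n]^2$ of size $\lceil rn\rceil$. The set $F$ is chosen uniformly among the sets of size $\lceil fn\rceil$ containing $1$. All these choices are independent. Equivalently, we have $k$ independent sparse $0$--$1$ matrices $M_a$, and the entries of the product $M_w=M_{w_1}\cdots M_{w_m}$ count the walks with label $w$.

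\smallskip

Both kinds of universality are PSPACE-complete to decide \cite{MS,SVW}, and $\Ak_n$ is widely used to compare algorithms for them; see \cite{DDHR,DR,FFV,CM}. Beginning with \cite{TV1}, experiments have shown the probability of universality rising from nearly $0$ to nearly $1$ as $r$ increases. Whether there is a phase transition as $n\to\infty$, and where it is, has to our knowledge remained open. The rigorous results we know of are informative only for denser automata. Clemente and Mayr \cite{CM} computed the probability that every state has a transition for every letter, which tends to zero when $r$ is fixed. Carayol, Duchon, Koechlin and Nicaud \cite[Section 10]{CDKN} showed that the language degenerates when there are of order $n^2$ transitions.

There is a closely related subject in percolation theory. Benjamini and Kesten \cite{BK} asked when all words can be read in a randomly labeled infinite graph, and treated trees among other cases; see \cite{NTT} for $\mathbb Z^3$. On a tree, the number of paths carrying a given word can grow so fast that large deviation bounds beat the number of words. We use their idea on the local limit of $\Ak_n$. In the finite graph it is not enough. A word reaches at most $n$ states, walks much longer than $\log n$ keep reusing the same randomness, and the shortest word rejected by an automaton may have length exponential in $n$.

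\smallskip

To state the answer, let $\Tk$ be the random rooted tree in which every vertex has, for each letter $a$, an independent $\Poi(r)$ number of children joined to it by $a$-transitions. Each vertex is accepting with probability $f$, independently. Let $Z_w$ be the number of vertices reached from the root by the word $w$. Then $(Z_w)_{w\in\Sigma^*}$ is a tree-indexed Markov chain in the sense of \cite{BP}: given its values on the words of length at most $m$, the variables $Z_{wa}$, with $|w|=m$ and $a\in\Sigma$, are independent and $\Poi(rZ_w)$. We write $\E_z$ when the chain starts from $Z_\es=z$, and put
\begin{equation}\label{eq-P}
P_f(z)=\E_z\prod_{w\ne\es}\bigl(1-(1-f)^{Z_w}\bigr),
\end{equation}
with $0^0=1$. In particular, $P_1(z)$ is the probability of the event
$$
\Sk=\{Z_w\ge 1\ \mbox{for all}\ w\in\Sigma^*\}.
$$

\begin{theorem}\label{th-main}
Let $k\ge2$, $r>0$ and $f\in(0,1]$. As $n\to\infty$,

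{\bf (i)} the probability that $\Ak_n$ is universal tends to $P_f(1)$;

{\bf (ii)} the probability that $\Ak_n$ is B\"uchi universal tends to $P_1(1)$.

\noindent Both limits vanish for $r\le 1$ and lie in $(0,1)$ for $r>1$.
\end{theorem}

The transition at $r=1$ is of infinite order. Let $\log^*x$ be the number of times the natural logarithm must be applied to $x$ to obtain a value at most $1$.

\begin{theorem}\label{th-crit}
There are constants $c,C>0$, depending only on $k$, such that for every $f\in(0,1]$ and $r=1+\eps$, with $\eps>0$ small enough in terms of $k$ and $f$,
$$
c\,\eps^{-2}k^{\log^*(1/\eps)}\le-\log P_f(1)\le C\,\eps^{-2}k^{\log^*(1/\eps)}.
$$
\end{theorem}

\noindent{\bf Remarks.} 1. The value $r=1$ is where the transitions of a single letter acquire a giant strongly connected component \cite{Karp}. Thus reading all words has the same threshold as reading the one word $aaa\ldots$ By Theorem~\ref{th-crit}, however, universal automata are so rare just above $r=1$ that simulations cannot be expected to locate the threshold.

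2. The limit in Theorem~\ref{th-main}(ii) does not depend on $f$.

3. One may condition on the initial state having a transition for every letter. This event is necessary for either kind of universality, so the conditioning divides both limits by $(1-e^{-r})^k$.

\smallskip

Long words are handled by a finite certificate. An \emph{$(L,\rho)$-core} of an automaton is a family of sets of states $(T_u)_{u\in\Sigma^L}$ such that, for all $u,v\in\Sigma^L$ and $q\in T_u$,
\begin{itemize}
\item[(C1)] $q$ accepts every prefix of $u$, including the empty one;
\item[(C2)] $|\delta(q,u)\cap T_v|\ge\rho^L$.
\end{itemize}
A core allows one to build an accepting walk while looking a bounded distance ahead in the input, in the spirit of the lookahead simulations of \cite{CM}. A termwise union of cores is a core, so there is a unique \emph{maximal} $(L,\rho)$-core, possibly empty.

We write $\Ak_n-I$ for the automaton obtained by deleting the states in $I$, and ``w.h.p.'' for ``with probability tending to $1$ as $n\to\infty$.'' The following is proved in Section 3.

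\begin{theorem}\label{th-core}
Let $1<\rho<r$ and $f\in(0,1]$. There exist $L\in\mathbb N$ and $\theta\in(0,1)$ such that w.h.p., for every $I\subset[n]$ with $|I|\le\sqrt n$, the automaton $\Ak_n-I$ has an $(L,\rho)$-core with $|T_u|\ge\theta n$ for all $u$.
\end{theorem}

It follows that, for large $n$, the model typically produces easy instances at every fixed density, the critical one included.

\begin{corollary}\label{cor-alg}
Fix $k$, $r$ and $f$. For each kind of universality there is a polynomial-time algorithm which answers ``yes,'' ``no'' or ``unknown,'' is never wrong, and w.h.p.\ answers ``yes'' or ``no'' on $\Ak_n$.
\end{corollary}

Our last result concerns the \emph{lower spectral radius}
$$
\check\rho_n=\lim_{m\to\infty}\ \min_{|w|=m}\|M_w\|^{1/m},
$$
which for general families of matrices is hard even to approximate \cite{TB}. A family is called \emph{mortal} if some product of its members is zero.

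\begin{corollary}\label{cor-mat}
{\bf (i)} If $r>1$, then $\check\rho_n\to r$ in probability. In particular, w.h.p.\ every word labels some walk in $\Ak_n$.

{\bf (ii)} If $r<1$, then $\{M_a\}_{a\in\Sigma}$ is w.h.p.\ mortal.
\end{corollary}

\noindent{\bf Open questions.} Theorem~\ref{th-main} covers $r=1$, but Corollary~\ref{cor-mat} does not. Is the family w.h.p.\ mortal for $r=1$? If $r=1+\eps_n$, how fast can $\eps_n$ tend to zero with the family remaining w.h.p.\ immortal?

\section{The limiting branching process}

This section concerns only the chain $(Z_w)$. We locate its threshold and then prove Theorem~\ref{th-crit}. By the obvious coupling, $P_f(z)$ is nondecreasing in $z$ and in $f$. Conditioning on the first level gives
\begin{equation}\label{eq-rec}
P_f(z)=\Bigl(\E\bigl[(1-(1-f)^Y)P_f(Y)\bigr]\Bigr)^k,\qquad Y\sim\Poi(rz).
\end{equation}

\begin{proposition}\label{prop-tree}
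Let $r>1$ and $0<t\le\min\{f,\log r\}$. Put $g=r(1-e^{-t})-t$, which is positive, and $K=g^{-1}\log(2k)$. Then

{\bf (i)} $P_f(z)\ge 1-2e^{t(K-z)}$ for all $z$;

{\bf (ii)} $\sum_{w\in\Sigma^*}e^{-tZ_w}<\infty$ almost surely on $\Sk$.
\end{proposition}

\begin{proof}
If $z\ge K$ and $Y\sim\Poi(rz)$, then
\begin{equation}\label{eq-drift}
k\,\E e^{-tY}=ke^{-gz}e^{-tz}\le\tfrac12 e^{-tz}.
\end{equation}
For $m\ge0$, let $W_m$ be the sum of $e^{-tZ_w}$ over the words $w$ with $|w|\ge m$ such that $Z_v\ge K$ for every proper prefix $v$ of $w$ with $|v|\ge m$. By (\ref{eq-drift}), the expected contribution to $W_m$ of each level after the $m$-th is at most half that of the preceding level. Hence
\begin{equation}\label{eq-W}
\E_zW_m\le 2\,\E_z\sum_{|w|=m}e^{-tZ_w}<\infty .
\end{equation}

(i) Suppose that $W_0<e^{-tK}$. By induction on $|w|$, every word $w$ contributes to $W_0$ and has $Z_w>K$. Since $1-f\le e^{-t}$, the product in (\ref{eq-P}) is then at least $1-W_0$. So in all cases this product is at least $1-e^{tK}W_0$, and (\ref{eq-W}) gives the claim.

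(ii) Let $\Fk_m$ be generated by the $Z_w$ with $|w|\le m$. Looking one step beyond a word with the smallest population, we see that
$$
\Prob(\Sk^c\mid\Fk_m)\ge\exp\Bigl(-r\min_{|w|=m}Z_w\Bigr).
$$
By L\'evy's zero-one law the left side tends to $0$ almost surely on $\Sk$, and therefore $\min_{|w|=m}Z_w\to\infty$ there. For some random $m$, then, all words of length at least $m$ contribute to $W_m$, which is finite by (\ref{eq-W}).
\end{proof}

\begin{corollary}\label{cor-tree}
We have $P_f(1)=0$ for $r\le1$, and $0<P_f(1)<1$ for $r>1$. In the latter case, for every $\theta\in(0,1)$,
\begin{equation}\label{eq-tozero}
\lim_{m\to\infty}\sum_{|w|=m}(1-\theta)^{Z_w}=0\quad\mbox{almost surely on}\ \Sk.
\end{equation}
\end{corollary}

\begin{proof}
For $r\le1$ the Galton--Watson process $(Z_{a^m})_{m\ge0}$ dies out, so $P_f(1)=0$. For $r>1$, Proposition~\ref{prop-tree}(i) gives $P_f(z)>0$ for large $z$, and then $P_f(1)>0$ by (\ref{eq-rec}). Also $P_f(1)\le1-e^{-r}$. Finally, (\ref{eq-tozero}) follows from Proposition~\ref{prop-tree}(ii) with $t\le\theta$.
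\end{proof}

The proof of Theorem~\ref{th-crit} shows that a population of order $\eps^{-2}$ is needed to survive along all words. The cheapest way to reach this size takes about $\log^*(1/\eps)$ levels, and the number of words which have to pay for it is multiplied by $k$ at each level.

\begin{proof}[Proof of Theorem~\ref{th-crit}]
Throughout, $\eps$ is small, and in particular $r\le2$.

\smallskip
{\bf The upper bound.} Apply Proposition~\ref{prop-tree}(i) with $t=\log r\le f$, for which $g=\eps-\log(1+\eps)\sim\eps^2/2$. For $z_0=\lceil K+t^{-1}\log4\rceil$ we obtain $P_f(z_0)\ge\frac12$, and $z_0\sim2\eps^{-2}\log(2k)$.

Write $\Phi=-\log P_f$. For integers $1\le x\le y$ we have
$$
\Prob(\Poi(rx)=y)\ge e^{-2y}(x/y)^y,
$$
so (\ref{eq-rec}) yields
\begin{equation}\label{eq-up}
\Phi(x)\le k\Bigl(y\log\frac yx+2y+\log\frac1f+\Phi(y)\Bigr).
\end{equation}
Let $\tau_0=1$, $\tau_{i+1}=e^{\tau_i}$ and $z_i=\lceil z_0/\tau_i\rceil$. Put $J=\log^*z_0$, the first index with $\tau_J\ge z_0$, so that $z_J=1$. For $i<J$ we have $z_i\le2z_0/\tau_i$ and $z_i/z_{i+1}\le\tau_{i+1}$, whence
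$$
z_i\log\frac{z_i}{z_{i+1}}+2z_i\le\frac{2z_0}{\tau_i}(\tau_i+2)\le6z_0 .
$$
We may assume that $\log(1/f)\le z_0$. Then (\ref{eq-up}) gives $\Phi(z_{i+1})\le k(7z_0+\Phi(z_i))$. Since $\Phi(z_0)\le z_0$, it follows that $\Phi(1)\le15z_0k^J$. Finally, $z_0\le e^{1/\eps}$, so $J\le\log^*(1/\eps)+1$.

\smallskip
{\bf The lower bound.} As $P_f\le P_1$, it suffices to consider $f=1$. For real $x\ge0$ put $P(x)=P_1(\lfloor x\rfloor)$. We first show that
\begin{equation}\label{eq-greedy}
P(x)\le9\eps^2x.
\end{equation}
Let $Y,Y'$ be independent $\Poi(\lambda)$ variables with $\lambda\ge1$, and let $D=Y-Y'$. Then $\E D^2=2\lambda$ and $\E D^4=2\lambda+12\lambda^2\le14\lambda^2$. By H\"older's inequality,
$$
\E|D|\ge(\E D^2)^{3/2}(\E D^4)^{-1/2}\ge\tfrac23\sqrt\lambda,
\qquad\mbox{so}\qquad
\E\min\{Y,Y'\}\le\lambda-\tfrac13\sqrt\lambda.
$$
Fix two letters, and grow a word by always appending the one which gives the smaller population. The successive populations form a Markov chain $X_j$, with
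$$
\E(X_{j+1}\mid X_j)\le X_j+\eps X_j-\tfrac13\sqrt{X_j}\le X_j
\quad\mbox{if}\quad 1\le X_j\le(9\eps^2)^{-1}.
$$
The chain leaves this range almost surely, because it can jump to $0$ from each of its points. On $\Sk$ it must leave upwards. Optional stopping now gives (\ref{eq-greedy}).

Next we amplify this estimate. Put $h_j=2+k^j$. By (\ref{eq-rec}),
$$
P(x)\le\bigl(P(y)+\Prob(\Poi(rx)>y)\bigr)^k .
$$
Since $k(h_j-\log2)\ge h_{j+1}$, we have the following rule:
\begin{equation}\label{eq-rule}
\mbox{if}\ \ P(y)\le e^{-h_j}\ \ \mbox{and}\ \ \Prob(\Poi(rx)>y)\le e^{-h_j},\ \ \mbox{then}\ \ P(x)\le e^{-h_{j+1}}.
\end{equation}
To apply it we use Chernoff's bound: for $0<\lambda\le y$,
\begin{equation}\label{eq-tail}
-\log\Prob(\Poi(\lambda)>y)\ge y\log\frac y\lambda-y+\lambda
\ge\max\Bigl\{(\sqrt y-\sqrt\lambda)^2,\ y\log\frac y{e\lambda}\Bigr\}.
\end{equation}

Let $x_0=(9e^3\eps^2)^{-1}$, so that $P(x_0)\le e^{-h_0}$ by (\ref{eq-greedy}). Let $\ell$ be the largest integer with $k^\ell\le x_0/400$. Since $h_j\le3k^j$ and $\ell=O(\log(1/\eps))$,
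\begin{equation}\label{eq-small}
\sum_{j<\ell}\sqrt{h_j}\le5k^{\ell/2}\le\tfrac14\sqrt{x_0}
\qquad\mbox{and}\qquad\eps\ell\le\tfrac14 .
\end{equation}
For $j<\ell$ define $x_{j+1}$ by $\sqrt{rx_{j+1}}=\sqrt{x_j}-\sqrt{h_j}$. As long as the right side is positive,
$$
\sqrt{x_{j+1}}\ge\sqrt{x_j}-\sqrt{h_j}-\eps\sqrt{x_0}.
$$
By (\ref{eq-small}) and induction, the sequence is therefore well defined and $x_j\ge x_0/4$ for $j\le\ell$. The first term of the maximum in (\ref{eq-tail}) allows us to apply (\ref{eq-rule}) at each step, and we obtain
\begin{equation}\label{eq-stage}
P(x_0/4)\le e^{-h_\ell}.
\end{equation}

We continue with much longer steps. Put
$$
s_0=k,\qquad s_{i+1}=6s_i\exp(k^is_i),\qquad y_i=\frac{x_0}{4s_i}.
$$
Since $er\le6$,
$$
y_i\log\frac{y_i}{e\,r\,y_{i+1}}\ge y_ik^is_i=\frac{k^ix_0}4\ge3k^{\ell+i}\ge h_{\ell+i}.
$$
So (\ref{eq-stage}), (\ref{eq-rule}) and the second term of the maximum in (\ref{eq-tail}) give $P(y_i)\le e^{-h_{\ell+i}}$ for all $i\ge0$.

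It remains to find a large $i$ with $y_i\ge1$. By induction $s_i\ge k^{i+1}$, so $s_{i+1}\le6s_i\exp(s_i^2/2)\le\exp(s_i^3)$. Hence $4s_{i+1}^3\le\exp(4s_i^3)$, and
$$
\log^*s_i\le i+\log^*(4k^3).
$$
Take $i=\log^*(x_0/4)-\log^*(4k^3)-1$, which is nonnegative for small $\eps$. Then $s_i<x_0/4$, so $y_i>1$ and
$$
-\log P(1)\ge k^{\ell+i}\ge\frac{x_0}{400k}\,k^i .
$$
Since $x_0/4\ge1/\eps$ for small $\eps$, this is the required bound.
\end{proof}

\section{Cores of positive density}

We now return to the finite automaton and prove Theorem~\ref{th-core}. Only two properties of the model are needed. The first is that any $j$ given transitions are all present with probability at most
\begin{equation}\label{eq-edges}
\bigl(\lceil rn\rceil/n^2\bigr)^j\le\bigl((r+1)/n\bigr)^j.
\end{equation}
The second is the standard branching approximation. By the \emph{$m$-neighborhood} of a state we mean the union of the directed walks of length at most $m$ starting there, with its labels and accepting states.

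\begin{lemma}\label{lem-local}
Fix $m$. The $m$-neighborhoods of any fixed number of distinct states converge in distribution to independent copies of the first $m$ levels of $\Tk$, where the root corresponding to the state $1$ is declared accepting. If a property of the $m$-neighborhood holds in $\Tk$ with probability $\pi$, then the proportion of the states of $\Ak_n$ which have it tends to $\pi$ in probability.
\end{lemma}

\begin{proof}
Explore the neighborhoods one state at a time. Given a bounded amount of previous exploration, the numbers of transitions leaving the next state, one for each letter, are independent and hypergeometric, and they converge to $\Poi(r)$. With probability $1-o(1)$ their endpoints are distinct and new. Each new state is accepting with conditional probability $f+o(1)$. This proves the first claim. The second follows by Chebyshev's inequality from the first, applied to pairs of states.
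\end{proof}

For an integer $L$ we put
$$
\alpha=e^{-L^2},\qquad\eta=\frac1{9L},\qquad\Delta=L^2+2.
$$

\begin{lemma}\label{lem-sparse}
If $L$ is large enough, then w.h.p.

{\bf (i)} every set of $s$ states, $1\le s\le\alpha n$, spans fewer than $(1+\eta)s$ transitions;

{\bf (ii)} fewer than $\Delta s$ transitions end in any set of $s\ge\alpha n$ states.
\end{lemma}

\begin{proof}
Let $C=ek(r+1)$, and take $L$ so large that $C\alpha\le1$, $eC^2e^{-L/9}\le\frac12$ and $\Delta\ge eC$.

(i) Put $j=\lceil(1+\eta)s\rceil$. By (\ref{eq-edges}), the probability that some set of size $s$ violates the claim is at most
$$
\binom ns\binom{ks^2}{j}\Bigl(\frac{r+1}n\Bigr)^j
\le\Bigl(\frac{en}s\Bigr)^s\Bigl(\frac{Cs}n\Bigr)^{(1+\eta)s}
\le\Bigl(eC^2\Bigl(\frac sn\Bigr)^\eta\Bigr)^s .
$$
This tends to $0$ for each fixed $s$. It is at most $2^{-s}$ for $s\le\alpha n$, because $\alpha^\eta=e^{-L/9}$. So the sum over $s$ tends to $0$.

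(ii) The corresponding probability is at most
$$
\binom ns\binom{kns}{\Delta s}\Bigl(\frac{r+1}n\Bigr)^{\Delta s}
\le\Bigl(\frac e\alpha\Bigr)^s\Bigl(\frac C\Delta\Bigr)^{\Delta s}\le e^{-s},
$$
and we sum over $s\ge\alpha n$.
\end{proof}

Removing a few bad states may spoil their predecessors, which then have to be removed in turn. The next lemma, which is deterministic, shows that this cascade stays small. Its proof adapts the closure argument used by \L uczak \cite{Luczak} for colorings of random graphs.

\begin{lemma}\label{lem-close}
Suppose that an automaton has properties {\rm (i)} and {\rm (ii)} of Lemma~\ref{lem-sparse}, and let $S$ be a set of at most $\alpha n/(9L)$ states. Then there is a set $B\supset S$, with $|B|\le(1+\Delta)^L\lceil\alpha n\rceil$, such that for every $q\notin B$:

{\bf (a)} the walks of length at most $L$ from $q$ avoid $S$;

{\bf (b)} at most one state of $B$ is the endpoint of a walk of length $L$ from $q$.
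\end{lemma}

\begin{proof}
We may assume that $s=|S|\ge1$. We grow a subgraph $H$, starting from the vertex set $S$ and no transitions. Call a walk an \emph{entrance} if its length is between $1$ and $2L$ and it meets the current vertex set $V(H)$ exactly at its last vertex. As long as there are two different entrances starting from the same state, we add both of them to $H$.

Each step adds at most $4L$ vertices. We claim that it increases $|E(H)|-|V(H)|$ by at least one. Every transition of the two entrances starts outside the old $V(H)$, so it is new. Every new vertex is the starting point of at least one of these transitions. Neither entrance is a proper initial segment of the other, so they part at some new vertex, and this vertex is the starting point of at least two of them. This proves the claim.

If the process ran for $2s$ steps, then at that moment we would have
$$
|V(H)|\le9Ls\le\alpha n\qquad\mbox{and}\qquad|E(H)|\ge|V(H)|+s\ge(1+\eta)|V(H)|,
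$$
contrary to (i). So it stops earlier, with $|V(H)|\le\alpha n$.

Let $B$ be the set of states from which the final $V(H)$ can be reached in at most $L$ steps; this includes $V(H)$ itself. To bound $|B|$, enlarge $V(H)$ to a set of size $\lceil\alpha n\rceil$ and apply (ii) $L$ times.

Let $q\notin B$. The walks of length at most $L$ from $q$ avoid $V(H)$, which gives (a). Suppose that two walks of length $L$ from $q$ end at different states of $B$. Continue each by a shortest walk to $V(H)$. This produces two different entrances from $q$, which is impossible since the process has stopped. So (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-core}]
Fix $\sigma\in(\rho,r)$. For $u\in\Sigma^L$ let
$$
G_u=\{q:\ q\ \mbox{accepts every prefix of}\ u,\ \mbox{and}\ |\delta(q,u)|\ge\sigma^L\}.
$$
This definition makes sense both in $\Ak_n$ and in $\Tk$.

We first check that the root of $\Tk$ lies in $G_u$ with probability at least some $\gamma>0$ which does not depend on $L$ or $u$. Let $p_j>0$ be the probability that a $\Poi(r\sigma^j)$ number of vertices, each accepting with probability $f$, has at least $\sigma^{j+1}$ members and includes an accepting one. By Chebyshev's inequality,
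$$
1-p_j\le\frac{r}{(r-\sigma)^2\sigma^j}+e^{-fr\sigma^j},
$$
which is summable. Revealing the vertices reached by the successive prefixes of $u$, we see that we may take $\gamma=f\prod_{j\ge0}p_j$.

Call $q$ \emph{defective} if there are $u,v\in\Sigma^L$ such that
$$
|\delta(q,u)|\ge\sigma^L\qquad\mbox{and}\qquad|\delta(q,u)\cap G_v|<\rho^L+1.
$$
This is a property of the $2L$-neighborhood. In $\Tk$, given the transitions of the first $L$ levels, the vertices of level $L$ belong to $G_v$ independently, each with probability at least $\gamma$. If $L$ is so large that $\rho^L+1\le\gamma\sigma^L/2$, then by Chernoff's bound the root is defective with probability at most
$$
\beta=k^{2L}\exp(-\gamma\sigma^L/8).
$$
As in \cite{BK}, the doubly exponential factor outweighs the number of words. We now fix $L$ so large that, in addition, Lemma~\ref{lem-sparse} applies,
$$
\beta\le\frac\alpha{20L}\qquad\mbox{and}\qquad(1+\Delta)^L\alpha=(L^2+3)^Le^{-L^2}\le\frac\gamma8 .
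$$

By Lemmas~\ref{lem-local} and \ref{lem-sparse}, w.h.p.\ there are at most $\alpha n/(10L)$ defective states, $|G_u|\ge\frac34\gamma n$ for every $u$, and properties (i) and (ii) hold. Assume that all this occurs and that $n$ is large. Given $I$ with $|I|\le\sqrt n$, let $S$ be the union of $I$ and the set of defective states. Then $|S|\le\alpha n/(9L)$, and Lemma~\ref{lem-close} provides a set $B$ with $|B|\le\gamma n/4$. Put
$$
T_u=G_u\setminus B,\qquad\theta=\gamma/2,
$$
so that $|T_u|\ge\theta n$.

Let $q\in T_u$. Then (C1) holds in $\Ak_n$ by the definition of $G_u$. Since $q$ is not defective, $|\delta(q,u)\cap G_v|\ge\rho^L+1$ for every $v$. By (b), at most one of these states lies in $B$, so (C2) holds in $\Ak_n$. Both conditions involve only walks of length at most $L$ from $q$, and these avoid $I$ by (a). So they hold in $\Ak_n-I$ as well.
\end{proof}

\section{Universality is decided near the initial state}

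In this section we deduce Theorem~\ref{th-main} and the two corollaries. Say that a set of states \emph{hits} a core if it intersects every $T_u$.

\begin{lemma}\label{lem-hit}
Suppose that $\delta(1,w)$ hits a core for every $w\in\Sigma^m$. Then the automaton is B\"uchi universal, and the state $1$ accepts every word of length at least $m$.
\end{lemma}

\begin{proof}
Write an infinite word as $wu_1u_2\ldots$, with $|w|=m$ and $|u_i|=L$. Choose $q_1\in\delta(1,w)\cap T_{u_1}$ and then, using (C2), choose $q_{i+1}\in\delta(q_i,u_i)\cap T_{u_{i+1}}$ for $i\ge1$. By (C1), each $q_i$ is accepting, which gives the first claim. Also by (C1), $q_i$ accepts every prefix of $u_i$. So the state $1$ accepts every prefix of the infinite word of length at least $m$, which gives the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-main}]
The statement about the values of the limits is in Corollary~\ref{cor-tree}. Put
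$$
\Pi_m=\prod_{1\le|w|\le m}\bigl(1-(1-f)^{Z_w}\bigr).
$$
By Lemma~\ref{lem-local}, for each $m$,
\begin{equation}\label{eq-no}
\begin{aligned}
\lim_{n\to\infty}\Prob(1\ \mbox{accepts all words of length}\le m)&=\E_1\Pi_m,\\
\lim_{n\to\infty}\Prob(\delta(1,w)\ne\es\ \mbox{for all}\ w\in\Sigma^m)&=\Prob\Bigl(\min_{|w|=m}Z_w\ge1\Bigr).
\end{aligned}
\end{equation}
These events are necessary for universality and for B\"uchi universality, respectively. The right sides decrease to $P_f(1)$ and $P_1(1)$ as $m\to\infty$. This gives the upper bounds, and finishes the proof for $r\le1$.

Now let $r>1$. Fix $\rho\in(1,r)$, take $L$ and $\theta$ from Theorem~\ref{th-core}, and let $\Gk$ be the event described there. For $m\ge1$, let $\Bk_m$ be the event that $\delta(1,w)$ hits the maximal $(L,\rho)$-core of $\Ak_n$ for all $w\in\Sigma^m$.

Let $I$ be the set of states which can be reached from $1$ in fewer than $m$ steps. We reveal $I$, the transitions leaving it, and $F\cap I$; denote this information by $\Fk$. By Lemma~\ref{lem-local}, w.h.p.\ the revealed transitions form a tree rooted at $1$ and $|I|\le\sqrt n$. We work on this $\Fk$-measurable event. The sets $\delta(1,w)$, for $|w|=m$, are then determined by $\Fk$ and disjoint from $I$.

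Given $\Fk$, the remaining transitions of each letter form a uniform subset of $([n]\setminus I)\times[n]$ of known size, and $F\setminus I$ is a uniform subset of $[n]\setminus I$ of known size. These sets are independent. So the conditional law of $\Ak_n-I$ is invariant under permutations of its states. Let $(T_u')$ be the maximal $(L,\rho)$-core of $\Ak_n-I$. Since it is defined canonically, each $T_u'$ is a uniform subset of $[n]\setminus I$, given $\Fk$ and $|T_u'|$. Therefore, for $|w|=m$,
$$
\Prob\bigl(\delta(1,w)\cap T_u'=\es,\ |T_u'|\ge\theta n\ \big|\ \Fk\bigr)\le(1-\theta)^{|\delta(1,w)|}.
$$
On $\Gk$ we have $|T_u'|\ge\theta n$ for all $u$. Moreover, $(T_u')$ is a core of $\Ak_n$, so it is contained in the maximal one. Summing over $u$ and $w$, we get
$$
\Prob(\Gk\setminus\Bk_m\mid\Fk)\le k^L\sum_{|w|=m}(1-\theta)^{|\delta(1,w)|}.
$$

Put
$$
R_m=\max\Bigl\{0,\ 1-k^L\sum_{|w|=m}(1-\theta)^{Z_w}\Bigr\}.
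$$
Acceptance of the words of length less than $m$ is determined by $\Fk$. Since $\Prob(\Gk)\to1$, Lemma~\ref{lem-local} gives
\begin{equation}\label{eq-yes}
\begin{aligned}
\liminf_{n\to\infty}\Prob(\Bk_m,\ \mbox{and}\ 1\ \mbox{accepts all words of length}<m)&\ge\E_1(\Pi_{m-1}R_m),\\
\liminf_{n\to\infty}\Prob(\Bk_m)&\ge\E_1R_m .
\end{aligned}
\end{equation}
By Lemma~\ref{lem-hit}, these events imply universality and B\"uchi universality, respectively. By (\ref{eq-tozero}), $R_m\to1$ almost surely on $\Sk$. Off $\Sk$, both $R_m$ and $\Pi_m$ are eventually zero. By bounded convergence, the right sides of (\ref{eq-yes}) tend to $P_f(1)$ and $P_1(1)$ as $m\to\infty$, matching the upper bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-alg}]
If $r>1$, fix $\rho$ and $L$ as in the preceding proof and compute the maximal core. To do so, let $T_u$ initially consist of the states satisfying (C1), and delete violators of (C2) one at a time. There are at most $k^Ln$ deletions.

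Then run through $m=1,\ldots,\lfloor\log n\rfloor$. Answer ``no'' if the state $1$ fails to accept some word of length at most $m$ (in the B\"uchi case, if $\delta(1,w)=\es$ for some $w\in\Sigma^m$). Otherwise, answer ``yes'' if $r>1$ and $\Bk_m$ holds. If no value of $m$ gives an answer, output ``unknown.''

This takes polynomial time, and the answers are correct by Lemma~\ref{lem-hit}. For each fixed $m$, the limit superior of the probability of ``unknown'' is at most the difference between the corresponding right sides of (\ref{eq-no}) and (\ref{eq-yes}), where the latter is replaced by $0$ if $r\le1$. We have seen that this difference tends to $0$ as $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-mat}]
(i) Let $1<\rho<r$. By Theorem~\ref{th-core}, w.h.p.\ there is an $(L,\rho)$-core with all its sets nonempty. Condition (C2) gives $M_u{\bf 1}_{T_v}\ge\rho^L{\bf 1}_{T_u}$ entrywise, for all $u,v\in\Sigma^L$. Iterating, we see that $M_w$ has a row sum at least $\rho^{|w|}$ whenever $L$ divides $|w|$. So $\check\rho_n\ge\rho$ w.h.p.

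In the other direction, $\check\rho_n$ is at most the spectral radius of a single matrix $M_a$. Coste \cite{Coste} proved that, for fixed $d>1$, the spectral radius of an $n\times n$ matrix with independent Bernoulli$(d/n)$ entries tends to $d$ in probability. For $d>r$, such a matrix can be coupled with $M_a$ so as to dominate it entrywise w.h.p. Hence, for every $d'>r$, we have $\check\rho_n\le d'$ w.h.p.

(ii) Fix $r'\in(r,1)$, two letters $a\ne b$, and a state $q$. Suppose that a walk with label $b^n$ starts at $q$. Following it until it first repeats a state, we find $j\ge1$ distinct states, beginning with $q$, and $j$ distinct transitions, the last of which returns to one of these states. By the first bound in (\ref{eq-edges}), for large $n$ this has probability at most
$$
\sum_{j\ge1}j\,n^{j-1}(r'/n)^j=O(1/n).
$$
In the same way, a walk with label $a^n$ ends at $q$ with probability $O(1/n)$. The two events are independent. Summing over $q$, we find that $M_a^nM_b^n\ne0$ with probability $O(1/n)$.
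\end{proof}

\section{Further directions}

We close with several problems, besides those on mortality in Section 1.

\smallskip

{\bf 1.} Corollary~\ref{cor-mat} identifies the slowest growth rate of the products $M_w$. Does the fastest one, the joint spectral radius, also converge to $r$ for $r>1$? States of high degree can be discarded in a lower bound, but not in an upper bound.

{\bf 2.} For $r=1+\eps$, let $L(\eps)$ be the least $L$ for which a nonempty $(L,1)$-core exists w.h.p. How fast does $L(\eps)$ grow as $\eps\to0$? This measures the lookahead needed to certify universality near the threshold.

{\bf 3.} For two independent random automata, does the probability that the language of the first is contained in that of the second have a limit? Theorem~\ref{th-main} shows that this probability is bounded away from zero when the second automaton has $r>1$.

{\bf 4.} One can ask the same questions for random automata which read trees instead of words. There the number of inputs of depth $L$ is doubly exponential in $L$, so the estimate of $\beta$ in Section 3 is no longer automatically small.

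\begin{thebibliography}{99}

\bibitem{BK} I. Benjamini and H. Kesten, Percolation of arbitrary words in $\{0,1\}^{\mathbb N}$, \emph{Ann. Probab.} {\bf 23} (1995), 1024--1060.

\bibitem{BP} I. Benjamini and Y. Peres, Markov chains indexed by trees, \emph{Ann. Probab.} {\bf 22} (1994), 219--243.

\bibitem{CDKN} A. Carayol, P. Duchon, F. Koechlin and C. Nicaud, Random deterministic automata with one added transition, \emph{Log. Methods Comput. Sci.} {\bf 21} (2025), no.~1, 11:1--11:33.

\bibitem{CM} L. Clemente and R. Mayr, Efficient reduction of nondeterministic automata with application to language inclusion testing, \emph{Log. Methods Comput. Sci.} {\bf 15} (2019), no.~1; arXiv:1711.09946.

\bibitem{Coste} S. Coste, Sparse matrices: convergence of the characteristic polynomial seen from infinity, \emph{Electron. J. Probab.} {\bf 28} (2023).

\bibitem{DDHR} M. De Wulf, L. Doyen, T. A. Henzinger and J.-F. Raskin, Antichains: a new algorithm for checking universality of finite automata, in \emph{CAV 2006}, Lecture Notes in Comput. Sci. 4144, Springer, 17--30.

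\bibitem{DR} L. Doyen and J.-F. Raskin, Antichains for the automata-based approach to model-checking, \emph{Log. Methods Comput. Sci.} {\bf 5} (2009), no.~1.

\bibitem{FFV} C. Fisher, S. Fogarty and M. Y. Vardi, Random models for evaluating efficient B\"uchi universality checking, in \emph{Logic and Its Applications (ICLA 2017)}, Springer, 2017.

\bibitem{Karp} R. M. Karp, The transitive closure of a random digraph, \emph{Random Structures Algorithms} {\bf 1} (1990), 73--93.

\bibitem{Luczak} T. \L uczak, A note on the sharp concentration of the chromatic number of random graphs, \emph{Combinatorica} {\bf 11} (1991), 295--297.

\bibitem{MS} A. R. Meyer and L. J. Stockmeyer, The equivalence problem for regular expressions with squaring requires exponential space, in \emph{13th Annual Symposium on Switching and Automata Theory}, IEEE, 1972, 125--129.

\bibitem{NTT} P. Nolin, V. Tassion and A. Teixeira, No exceptional words for Bernoulli percolation, \emph{J. Eur. Math. Soc.} {\bf 25} (2023).

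\bibitem{SVW} A. P. Sistla, M. Y. Vardi and P. Wolper, The complementation problem for B\"uchi automata with applications to temporal logic, \emph{Theoret. Comput. Sci.} {\bf 49} (1987), 217--237.

\bibitem{TV1} D. Tabakov and M. Y. Vardi, Experimental evaluation of classical automata constructions, in \emph{LPAR 2005}, Lecture Notes in Comput. Sci. 3835, Springer, 396--411.

\bibitem{TV2} D. Tabakov and M. Y. Vardi, Model checking B\"uchi specifications, in \emph{Language and Automata Theory and Applications (LATA 2007)}, 565--576.

\bibitem{TB} J. N. Tsitsiklis and V. D. Blondel, The Lyapunov exponent and joint spectral radius of pairs of matrices are hard---when not impossible---to compute and to approximate, \emph{Math. Control Signals Systems} {\bf 10} (1997), 31--40.

\end{thebibliography}

\end{document}
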